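\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Bers density for surfaces of infinite type]{The Bers density problem for surfaces of infinite type}
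\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bers density problem asks whether the Teichm\"uller space of a Fuchsian group is dense in the set of Schwarzian derivatives of the univalent functions compatible with the group. The answer is known to be positive for surfaces of finite area and negative for the disk. We show that on every surface of infinite topological type both answers occur, depending on the hyperbolic structure. Density fails as soon as the thick part has arbitrarily large components. It holds when closed geodesics whose lengths tend to zero cut the surface into pieces of bounded area. This settles the problem for all surfaces whose short closed geodesics are finite in number or have lengths tending to zero. In particular, a surface with injectivity radius bounded below has the density property if and only if it is closed.
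\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Gamma$ be a torsion-free Fuchsian group acting on the upper half-plane $\HH$, and let $X=\HH/\Gamma$. An injective map is \emph{$\Gamma$-compatible} if it conjugates $\Gamma$ to a group of M\"obius transformations. Two sets of quadratic differentials are attached to $X$. The first one, $\cS(\Gamma)$, consists of the Schwarzian derivatives $S_f$ of the $\Gamma$-compatible univalent functions $f$ on $\HH$. The second one, $\cT(\Gamma)$, is obtained by asking in addition that $f$ extend to a $\Gamma$-compatible quasiconformal homeomorphism of the sphere. It is the Bers model of the Teichm\"uller space of $X$. The density problem, which goes back to Bers \cite{Bers}, asks whether $\cS(\Gamma)$ is the closure of $\cT(\Gamma)$ for the hyperbolic supremum norm. When this is so, we say that $X$ has the \emph{density property}.

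Surfaces of finite area have this property, by the work of Bromberg \cite{Br}, Brock and Bromberg \cite{BB}, Brock, Canary and Minsky \cite{BCM}, Namazi and Souto \cite{NS} and Ohshika \cite{Oh}. Gehring \cite{Ge} showed, by means of a double spiral, that the disk does not have it; see also Thurston \cite{Th}. Gehring's theorem was extended by Sugawa \cite{Su} to all groups of the second kind, and by Matsuzaki \cite{Ma} to certain infinitely generated groups of the first kind. Little else is known about Bers boundaries in infinite dimension (see \cite{Md} for a recent result). We know of no earlier surface of infinite area with the density property, and of no earlier result covering all surfaces of bounded geometry.

Our purpose is to treat these two questions. For $0<\delta\le1$, let $A_X(\delta)\in(0,\infty]$ be the supremum of the areas of the components obtained by cutting $X$ along all its closed geodesics of length at most $\delta$. We prove that the density property fails if $A_X(\delta)=\infty$ for some $\delta$ (Theorem \ref{th:no}). We prove that it holds if a sequence of disjoint simple closed geodesics with lengths tending to $0$ cuts $X$ into pieces of bounded area (Theorem \ref{th:yes}). The surfaces which escape both theorems are described in Question \ref{q}.

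Both proofs start from an idea of Liu and Papadopoulos \cite[\S4]{LP}, which has its origin in the work of Shiga \cite{Sh}. They compose infinitely many twists, of larger and larger size, about disjoint curves. The result is not homotopic to a quasiconformal map, but the curves have wide collars, and these keep the effect on the length spectrum bounded. We apply the same mechanism to the Schwarzian derivative instead of the length spectrum: deformations of arbitrarily large dilatation, placed behind wide collars, hardly interact. A related principle, for pinching deformations of surfaces of finite type, is due to McMullen \cite{Mc}.

The sections are arranged as follows.

In Section \ref{s2}, we give the precise form of this mechanism.

In Section \ref{s3}, we use it to implant longer and longer copies of Gehring's spiral in a surface with a large thick part.

In Section \ref{s4}, we use it to assemble approximations made on pieces of finite area. We then compare the two results.

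The following notation is in force throughout. The lower half-plane is $\HH^*$. Hyperbolic metrics have curvature $-1$, and closed geodesics are primitive. We write $|\varphi|_z=(\im z)^2|\varphi(z)|$ and $\|\varphi\|=\sup_{z}|\varphi|_z$. The set $\cS(\Gamma)$ is compact for locally uniform convergence. The \emph{dilatation} of a quasiconformal map is its Beltrami coefficient. We use freely the measurable Riemann mapping theorem, and the convergence of normalized $K$-quasiconformal maps whose dilatations converge almost everywhere. For the Collar Lemma and for pants decompositions we refer to \cite{Bu}. We also use the following two facts.

\medskip
\noindent($\star$) If $\HH/\Gamma$ has finite area, then $\cT(\Gamma)$ is dense in $\cS(\Gamma)$.

\smallskip
\noindent($\star\star$) Let $f$ be univalent on the hyperbolic disk $B$ of radius $1$ about $z$, and let $h$ be a $(1+\eps)$-quasiconformal homeomorphism of the sphere which is conformal on $f(B)$. Then $|S_{h\circ f}-S_f|_z\le C\eps$, with $C$ absolute.

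\medskip
The first is the density theorem quoted above. The second follows from Nehari's bound and the Schwarz lemma, on multiplying the dilatation of $h$ by a complex parameter.

\section{The deformations supported on separated sets}\label{s2}

\begin{definition}
A family $\cE$ of compact subsets of $\CC$ with positive diameters is \emph{$\Lambda$-separated} if $\dist(E,E')\ge\Lambda\min(\diam E,\diam E')$ for all distinct members $E,E'$. We set
\[\Sigma(\cE)=\sum_{E\in\cE}(\diam E)^{3/2}.\]
\end{definition}

We shall test maps against functions which are constant near each member of $\cE$. This device is classical in the theory of removable sets; see \cite{He}.

\begin{lemma}\label{lem:collapse}
Let $\cE$ be a finite $128$-separated family with diameters at most $r\le1$. There is a Lipschitz map $\Phi:\CC\to\CC$, constant in a neighborhood of each member of $\cE$, such that $|\Phi-\id|\le3r$ and $\int_\CC|\nabla(\Phi-\id)|^2\le C\,\Sigma(\cE)$, with $C$ absolute.
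\end{lemma}

\begin{proof}
List the members as $E_1,\dots,E_N$, with diameters $r_1\ge\dots\ge r_N$. Let $B_j$ be the closed disk of radius $4r_j$ about a point of $E_j$. Let $\pi_j$ collapse the concentric disk of radius $2r_j$ to its center, be the identity outside $B_j$, and be affine along radii in between. This map is $2$-Lipschitz, preserves $B_j$, and moves points by at most $2r_j$. Set $\Phi=\pi_1\circ\dots\circ\pi_N$. If $j>i$, then $B_j$ misses $E_i$. Hence $\Phi$ is constant near $E_i$.

Call $j$ active for $z$ if $\pi_{j+1}\circ\dots\circ\pi_N(z)\in B_j$. If $i<j$ are consecutive active indices, then $B_i$ meets $B_j$. So $128r_j\le8r_i$, that is, $r_i\ge16r_j$. This gives $|\Phi(z)-z|\le3r$. If there are $k\geq1$ active indices and $j$ is the largest one, then $z\in B_j$ and $r_j\le16^{1-k}$. The Lipschitz constant of $\Phi$ near $z$ is then at most $2^k\le2r_j^{-1/4}$. Thus $|\nabla(\Phi-\id)|^2\le C\sum_jr_j^{-1/2}\mathbf 1_{B_j}$, and we integrate.
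\end{proof}

\begin{definition}
A sequence $(g_n)$ of quasiconformal homeomorphisms of the sphere is \emph{negligible} if the following hold.
\begin{enumerate}[(a)]
\item For $n$ large, $g_n$ is conformal on a fixed open disk.
\item For every compact $Q\subset\CC^*$ and $n$ large, there is a $128$-separated family $\cE_n$ such that the dilatation of $g_n$ vanishes almost everywhere on $Q\setminus\bigcup\cE_n$, and $\Sigma(\cE_n)\to0$.
\end{enumerate}
\end{definition}

No bound is imposed on the dilatation on the members of $\cE_n$.

\begin{proposition}\label{prop:negl}
If $(g_n)$ is negligible and each $g_n$ fixes $0,1,\infty$, then $g_n\to\id$ uniformly on the sphere.
\end{proposition}

\begin{proof}
It is enough to show that a subsequence converges to the identity after postcomposition with M\"obius transformations. By a diagonal argument, we may assume that (b) holds with a single family $\cE_n$ on annuli $Q_n$ exhausting $\CC^*$. Removing the dilatation on all but finitely many members of $\cE_n$ changes $g_n$ as little as we like. So we may assume that $\cE_n$ is finite.

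Take $p\in\CC^*$ in the disk of (a), normalize so that $g_n(z)=(z-p)^{-1}+O(z-p)$, and put $U=\CC^*\setminus\{p\}$. By the area theorem, the $g_n$ are uniformly bounded outside each neighborhood of $p$. Hence, for $Q\subset U$ compact and $n$ large,
\begin{equation}\label{eq:area}
\int_{Q\setminus\bigcup\cE_n}|g_n'|^2\le\operatorname{area}g_n(Q)\le C(Q).
\end{equation}
Let $\Phi_n$ be the map given by Lemma \ref{lem:collapse}.

We first prove equicontinuity. Let $\overline{B}(z_0,2b)\subset U$, let $0<a<b$, and set $v_n=|\Phi_n-z_0|$. All but finitely many level sets of $v_n$ avoid $\bigcup\cE_n$. By the coarea formula, the Cauchy--Schwarz inequality and (\ref{eq:area}),
\[\int_a^b\Big(\int_{v_n=t}|g_n'|\,ds\Big)\frac{dt}t\le C\Big(\int_{a<v_n<b}\frac{|\nabla v_n|^2}{v_n^2}\Big)^{1/2}\le C'\sqrt{\log(b/a)}\]
for $n$ large, with $C'$ independent of $a$. So some level set has an image of length at most $C'/\sqrt{\log(b/a)}$. For $n$ large, this level set, and hence one of its components, separates $B(z_0,a/2)$ from $p$. The image of this component is a continuum separating $g_n(B(z_0,a/2))$ from $\infty$. Therefore $\diam g_n(B(z_0,a/2))\le C'/\sqrt{\log(b/a)}$. It follows that a subsequence converges locally uniformly on $U$ to a function $g$.

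Let $\chi$ be a test function on $U$. Since $d\Phi_n=0$ on $\bigcup\cE_n$ and $dz\wedge dz=0$,
\[\int g_n\,d\chi\wedge d\Phi_n=-\int\chi\,dg_n\wedge d\Phi_n=-\int_{U\setminus\bigcup\cE_n}\chi g_n'\,dz\wedge d(\Phi_n-z).\]
The right side tends to $0$ by (\ref{eq:area}), and the left side tends to $\int g\,d\chi\wedge dz$. So $g$ is holomorphic on $U$. It is bounded near $0$ and $\infty$, whence $g(z)=(z-p)^{-1}$. The homeomorphisms $g^{-1}\circ g_n$ tend to the identity locally uniformly on $\CC^*$, and therefore uniformly on the sphere.
\end{proof}

Separated families arise from wide collars in the following way. Let $\alpha\subset\HH$ be a geodesic segment or a closed half-plane. Let $N_c(\alpha)$ be the closure, in the sphere, of the union of the $c$-neighborhood of $\alpha$ and of its mirror image in $\HH^*$. A \emph{$c$-shadow} of $\alpha$ is a compact subset of $N_c(\alpha)$ containing two points of $\HH^*$ at hyperbolic distance at least $1$.

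\begin{lemma}\label{lem:shadow}
\begin{enumerate}[(i)]
\item Given $c$ and $\Lambda$, there is $d$ such that, if $\alpha,\alpha'$ are at distance at least $d$, then their $c$-shadows satisfy $\dist(E,E')\ge\Lambda\min(\diam E,\diam E')$ in every M\"obius coordinate. (A set containing $\infty$ has infinite diameter.)
\item In every M\"obius coordinate, a $c$-shadow $E$ is at distance at most $10\diam E$ from the circle $\partial\HH$.
\item Let $\cE$ be $128$-separated with diameters at most $r\le1$. Suppose that each $E\in\cE$ is at distance at most $20\diam E$ from a fixed union of at most $k$ arcs of total length at most $k$. Then $\Sigma(\cE)\le Ck\sqrt r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Place the shortest segment from $\alpha$ to $\alpha'$ on the imaginary axis, going up from $i$. Then $E\subset\{|z|\le e^c\}$ and $E'\subset\{|z|\ge e^{d-c}\}$. So, for $a,a'\in E$ and $b,b'\in E'$, the cross ratio $|a-a'||b-b'|/(|a-b||a'-b'|)$ is $O(e^{2c-d})$. In the given coordinate, take $a,b$ as close as possible, and $a',b'$ as far as possible from $a,b$ respectively. This gives (i).

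(ii) Otherwise $\HH^*$ contains the disk of radius $10\diam E$ about a point of $E$, and the hyperbolic diameter of $E$ is less than $1$.

(iii) The members with diameter in $(\rho/2,\rho]$ give points on the arcs at mutual distances at least $\rho$. So there are at most $2k/\rho$ of them. We sum over $\rho=2^{-j}r$.
\end{proof}

\section{The Bers closure of a surface with a large thick part}\label{s3}

We begin by finding long arcs with collars, and by widening these collars.

\begin{lemma}\label{lem:arcs}
Suppose that $A_X(\delta)=\infty$. Then there are $r>0$ and a sequence of geodesic arcs in $X$, with lengths tending to infinity, whose rectangular neighborhoods of half-width $r$ are embedded, are pairwise disjoint, and leave every compact set.
\end{lemma}

\begin{proof}
Let $P$ be one of the components in the definition of $A_X(\delta)$. Remove from $P$ the standard cusp neighborhoods and boundary half-collars, and call the rest $P^0$. By the Collar Lemma, the injectivity radius on $P^0$ is at least $\delta/2$. Each removed region has width at least $1.4$, and it meets $P^0$ along a curve of length at most $2.2$. At least half of its area lies within distance $1$ of $P^0$. Consequently, if $P$ has large or infinite area, then $P^0$ contains points which are far apart for the path metric of $P$.

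Join two such points by a shortest path in the completion of $P$. Each excursion out of $P^0$ has length at most $1.1$. So the path stays at distance at least $0.8$ from the boundary, and it is a geodesic along which the injectivity radius is at least $\delta/4$. Two distinct lifts of it cannot come within $\delta/10$ of each other, since by minimality this would give an essential loop of length at most $\delta/5$. We may therefore take $r=\delta/25$.

Finally, a compact set contains only a bounded number of disjoint disks of radius $r$. So a very long arc of this kind has a long subarc whose neighborhood avoids a given compact set. We choose the arcs inductively.
\end{proof}

\begin{lemma}\label{lem:widen}
Suppose that $A_X(\delta)=\infty$, and let $d>0$. There are a quasiconformal homeomorphism $\omega$ of $\HH$ such that $\Gamma'=\omega\Gamma\omega^{-1}$ is Fuchsian, and geodesic segments $\alpha_n\subset\HH$ with lengths tending to infinity, such that the segments $\gamma\alpha_n$ $(\gamma\in\Gamma',\ n\ge1)$ are at mutual distances at least $d$.
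\end{lemma}

\begin{proof}
In each rectangle of Lemma \ref{lem:arcs}, the metric is $\cosh^2y\,dx^2+dy^2$, with $|y|\le r$. Let $\beta\ge0$ be a smooth even function supported in $r/4<|y|<r/2$, with $\int_0^r\beta=1$. For $s\ge0$, consider the metric $a^2dx^2+b^2dy^2$, where
\[a=\cosh y\cdot\exp\Big(-s\int_{|y|}^r\beta(t)\tanh t\,dt\Big),\qquad b=1+s\beta(y).\]
It is the original metric if $s=0$ or $|y|\ge r/2$. Since $a_y=ab\tanh y$, its curvature is $-\tanh^2y-1/(b\cosh^2y)$, which lies in $[-1,-2c]$ for $c=\frac12\tanh^2(r/4)$.

Fix a large $s_0$. Now let $s\in[0,s_0]$ depend on $x$, with $s=0$ near the two ends of each rectangle and $s=s_0$ on its middle half. After discarding finitely many rectangles, we may take $s'$ and $s''$ so small that the curvature lies in $[-2,-c]$. We obtain a smooth $\Gamma$-invariant metric $g$ on $\HH$, bi-Lipschitz to the hyperbolic metric $g_0$. Let $\omega:(\HH,g)\to(\HH,g_0)$ be conformal. It is quasiconformal for $g_0$. By the Schwarz lemma of Ahlfors and Yau \cite{Ya}, we have $c\,g\le\omega^*g_0\le2g$.

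By symmetry, the middle third of each lifted arc is a $g$-geodesic. If the arc is long enough, this middle third is at $g$-distance at least $s_0$ from the complement of its rectangle. By the Morse lemma, its image under $\omega$ is close to a geodesic segment, at a Hausdorff distance bounded in terms of $c$ only. For $s_0$ large, these segments have the required properties.
\end{proof}

We now describe the obstruction to density. It is a finite form of Gehring's observation \cite{Ge} that two tightly interlocked spirals cannot be pulled apart.

Let $q(t)=e^{(-1+i\vartheta)t}$. The circles $|z|=1$ and $|z-1|=1/2$ cross transversally. So there is $\rho>0$ such that two parametrized paths which follow these circles within $\rho$, each for two full turns, must intersect. Consider the M\"obius transformations
\begin{equation}\label{eq:A}
A(z)=a_0+\frac{a_1z}{1+a_2z},\qquad |a_0|\le3b,\quad\tfrac12\le|a_1|\le2,\quad|a_2|\le b.
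\end{equation}
Suppose that $|a_0|\ge b$. Near the value of $t$ at which $|q(t)|=|a_0|$, the path $q(t)/a_0$ follows the first circle. Near the value at which $|a_1q(t)|=|a_0|/2$, the path $A(q(t))/a_0$ follows the second one. We fix $\vartheta$ so large and $b$ so small that both do so within $\rho/2$ for two turns. All the values of $t$ involved lie in $[0,L]$, where $L=3+\log(4/b)$.

Given a path $\sigma$ defined on $[-N-1,N+1]$, we write $\sigma^\pm(t)=\sigma(\pm(1+t))$ for $0\le t\le N$.

\begin{definition}
A path $\sigma$ in the sphere, defined on $[-N-1,N+1]$, is an \emph{$\eps$-double spiral} if for every real $k\in[L,N-L]$ there is a M\"obius transformation $M_k$ such that, for both signs,
\[|M_k(\sigma^\pm(k+t))\mp q(t)|\le\eps\qquad(|t|\le L).\]
\end{definition}

\begin{lemma}\label{lem:lock}
There is $\eps>0$ with the following property. Let $\omega$ be a quasiconformal homeomorphism of $\HH$. Let $\sigma_n:[-N_n-1,N_n+1]\to\HH$, with $N_n\to\infty$, be paths such that the $\omega\circ\sigma_n$ are geodesics with speed between two fixed positive constants. If $f$ is univalent on $\HH$ and every $f\circ\sigma_n$ is an $\eps$-double spiral, then $S_f$ is not in the closure of the universal Teichm\"uller space $\cT(1)$.
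\end{lemma}

\begin{proof}
We claim that there is $\eta>0$ with the following property. If $F$ is univalent and $\|S_F-S_f\|<\eta$, then for all $n$ and $k$ there are M\"obius transformations $M_k^\pm$, with $M_L^-=-M_L^+$, such that
\begin{equation}\label{eq:charts}
|M_k^\pm(F(\sigma_n^\pm(k+t)))-q(t)|\le2\eps\qquad(|t|\le L).
\end{equation}
Indeed, each of these conditions involves a subpath of $\sigma_n$ of bounded diameter; for $k=L$ we use the single subpath $\sigma_n([-2L-1,2L+1])$. Suppose that a condition fails for each term of a sequence with $\eta\to0$. Move the subpath by an isometry so that it passes through $i$, and normalize the $2$-jets of $f$ and $F$ at $i$. Along a subsequence, the two maps converge to the same univalent function. The points $\sigma_n^\pm(k+j)$, $j=-1,0,1$, have distinct limits, so the transformations $M_k$ also subconverge. Then $\pm M_k$ eventually satisfies (\ref{eq:charts}), a contradiction.

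Fix such an $F$, and fix $n$. Evaluating at three points, we see that for $0\le h\le2$ the transformation $M_{k+h}^\pm(M_k^\pm)^{-1}$ is within $O(\eps)$ of $z\mapsto z/q(h)$. Call a pair $(k,l)$ \emph{locked} if $A=M_k^+(M_l^-)^{-1}$ has the form (\ref{eq:A}) with $|a_0|\le b$. The pair $(L,L)$ is locked.

Suppose that $(k,l)$ is locked, with $k,l\le N_n-L-2$. Put $h=1+\log|a_1|\in[0.3,1.7]$. The transformation $A'$ attached to $(k+1,l+h)$ is within $O(\eps)$ of $z\mapsto A(q(h)z)/q(1)$. The coefficients of the latter have moduli $e|a_0|$, $1$ and $e^{-h}|a_2|$. So $A'$ has the form (\ref{eq:A}) if $\eps$ is small. In the chart $M^+_{k+1}$, the disjoint paths $F\circ\sigma_n^+$ and $F\circ\sigma_n^-$ follow $q(t)$ and $A'(q(t))$ within $O(\eps)$ for $0\le t\le L$. For $\eps$ small, the choice of $\vartheta$ and $b$ then rules out $|A'(0)|\ge b$. Thus $(k+1,l+h)$ is locked.

For $n$ large we reach in this way a locked pair $(k,l)$ with $k\ge N_n/3$. Let
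\[z_1=\sigma_n^+(k),\quad z_2=\sigma_n^+(k+1),\quad z_3=\sigma_n^-(l),\quad z_4=\sigma_n^-(l+1).\]
The hyperbolic distances $d(z_1,z_2)$ and $d(z_3,z_4)$ are bounded, while $d(z_1,z_3)\to\infty$. Hence the cross ratio $|z_1-z_2||z_3-z_4|/(|z_1-z_3||z_2-z_4|)$ tends to $0$ as $n\to\infty$. The images of the four points under $M_k^+\circ F$ are close to $1$, $q(1)$, $A(1)$, $A(q(1))$, so their cross ratio is bounded below. Quasiconformal homeomorphisms of the sphere send small cross ratios to small cross ratios \cite{Va}. Therefore $F$ has no quasiconformal extension.
\end{proof}

\begin{theorem}\label{th:no}
Suppose that $A_X(\delta)=\infty$ for some $\delta\in(0,1]$. Then $\cS(\Gamma)$ contains a point which is not in the closure of $\cT(1)$. In particular, $X$ does not have the density property.
\end{theorem}

\begin{proof}
Fix a smooth embedding $J:\RR\to\CC^*$ with $J(\pm(1+t))=\pm q(t)$ for $t\ge0$ and $|J|\ge1$ on $[-1,1]$. For the flat metric $|dz|/|z|$, its two ends are disjoint parallel rays. Hence $J$ extends to a smooth orientation-preserving embedding $\Psi$ of a strip $\{|\im w|<r_0\}$ onto a uniform tubular neighborhood, and $\Psi$ is uniformly locally bi-Lipschitz for that metric. We apply Lemma \ref{lem:widen} with a large constant $d$, depending only on $\Psi$.

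Let $2T_n$ be the length of $\alpha_n$; we may assume that $T_n\ge2$. Choose a M\"obius coordinate $\zeta_n$ in which the mirror image of $\alpha_n$ is $[-\infty,0]$ and $\HH$ is the disk with diameter $(e^{-T_n},e^{T_n})$. Let
\[R_n=\{|\log|\zeta_n||\le T_n+1,\ |\arg\zeta_n|\le3\pi/4\},\]
and let $D_n$ be the closure of the complement of $R_n$. The half-plane $\{\re\zeta_n<0\}$ and the disks $\{|\zeta_n|<e^{-T_n}\}$, $\{|\zeta_n|>e^{T_n}\}$ lie in $\HH^*$. Comparing hyperbolic metrics, we see that $D_n\subset\HH^*$ is a $1$-shadow of $\alpha_n$. In particular the sets $\gamma D_n$ are pairwise disjoint.

For a small $\kappa>0$, define $u_n=\Psi(\kappa\log\zeta_n)$ on $R_n$, and extend $u_n$ to a quasiconformal homeomorphism of the sphere. No uniform bound on its dilatation in $D_n$ is needed. Let $G_p$ be a quasiconformal homeomorphism of the sphere whose dilatation is the $\Gamma'$-invariant coefficient equal to that of $\omega^{-1}$ on $\HH$, equal to that of $u_n$ on $D_n$ for $n\le p$, and zero off the translates of these sets. Then $f_p=G_p\circ\omega$ is univalent on $\HH$ and $\Gamma$-compatible.

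Let $\eps$ be as in Lemma \ref{lem:lock}. We claim that if $\kappa$ is small enough, then for all $n\le p$ and $k\ge0$ the map
\[g(z)=G_p(u_n^{-1}(q(k)z)),\]
normalized to fix $0,1,\infty$, satisfies $|g(z)-z|\le\eps$ for $|z|\le e^L$.

To prove this, consider any sequence of such maps with $\kappa\to0$. The map $g$ is conformal outside $V=u_n(R_n)/q(k)$. Along a subsequence, the sets $V$ accumulate only on a closed set of measure zero, namely the limit of the curves $J(\RR)/q(k)$ together with $0$ and $\infty$. Let $\cE$ be the family of the sets $u_n(\gamma D_j)/q(k)$ with $\gamma D_j\ne D_n$. On $V\setminus\bigcup\cE$, the map $g$ is $K$-quasiconformal, where $K$ depends only on $\omega$ and $\Psi$.

By Lemma \ref{lem:shadow}(i), the $\zeta_n$-diameter of such a set $\gamma D_j$ is small compared with its distance to $D_n$, which contains $0$ and $\infty$. At this scale $\log\zeta_n$ is almost a similarity. So the sets $\log\zeta_n(\gamma D_j)$ have diameters at most $1$, and they are $\Lambda$-separated with $\Lambda$ as large as we please if $d$ is large. Over each unit interval of the real axis, the curve $\log\zeta_n(\partial\HH)$ consists of at most two arcs of bounded length. By Lemma \ref{lem:shadow}(ii) and (iii), the sets lying over such an interval have a bounded sum $\Sigma$.

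The map $w\mapsto\Psi(\kappa w)/q(k)$ changes ratios of small distances by a bounded factor. Hence $\cE$ is $128$-separated for a suitable choice of $d$. A compact set $Q\subset\CC^*$ corresponds to $O(1/\kappa)$ unit intervals, and over them diameters are multiplied by $O(\kappa)$. So the members of $\cE$ which meet $Q$ have $\Sigma=O(\kappa^{1/2})$.

Write $g=g_2\circ g_1$ with both factors normalized, where $g_1$ has the dilatation of $g$ on $\bigcup\cE$ and none elsewhere. The sequence of the maps $g_1$ is negligible, so $g_1\to\id$ by Proposition \ref{prop:negl}. The map $g_2$ is $K$-quasiconformal and is conformal off $g_1(V)$. So its dilatation tends to $0$ almost everywhere, and $g_2\to\id$. This proves the claim.

Fix such a $\kappa$. For $|x|\le\kappa(T_n-1)$, let $\sigma_n(x)$ be the point of $\HH$ with $\zeta_n(\omega(\sigma_n(x)))=e^{x/\kappa}$. Then $\omega\circ\sigma_n$ is a geodesic with speed between $1/\kappa$ and $4/\kappa$, and $f_p\circ\sigma_n=G_p\circ u_n^{-1}\circ J$. By the claim, $f_p\circ\sigma_n$ is an $\eps$-double spiral for $p\ge n$.

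After normalization, a subsequence of $(f_p)$ converges to a $\Gamma$-compatible univalent function $f$. For fixed $n$ and $k$, the transformations $M_k$ subconverge as $p\to\infty$, since they are controlled at three distinct points. So every $f\circ\sigma_n$ is an $\eps$-double spiral, and Lemma \ref{lem:lock} applies.
\end{proof}

\section{The Bers closure of a surface with shrinking curves}\label{s4}

We first introduce coordinates adapted to a closed geodesic of length $\ell\le1$. Put $m=\pi/\ell$. Choose a lift of the geodesic and a side of this lift. Normalize so that the lift is the imaginary axis and the side is $\re z>0$. The \emph{strip coordinate} is $w=x+iy=\ell^{-1}\log z$, defined modulo $2im$. In it, $\HH$ is the strip $0<y<m$, the lift is the line $y=m/2$, and its stabilizer is generated by $w\mapsto w+1$. The strip $1\le y\le m-1$ projects into the standard collar. The coordinate for the other side is $im-w$.

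Let $f$ be univalent on $\HH$ and compatible with this stabilizer. The image of the generator acts properly on $f(\HH)$, so it is loxodromic or parabolic. Up to a M\"obius transformation, we can therefore write
\[f=e^{\lambda v(w)}\ \text{ with }\re\lambda>0,\qquad\text{or}\qquad f=v(w)\ \text{ and }\lambda=0,\]
where $v$ is univalent and $v(w+1)=v(w)+1$. We put $\tau=2\pi i/\lambda$, and we write $\lambda_f$, $\tau_f$ when necessary. These numbers do not depend on the side. When $\lambda\neq0$, the map $v$ embeds an annulus of modulus $m$ in the torus $\CC/(\ZZ+\tau\ZZ)$. Hence $\im\tau_f\ge m$ and $|\lambda_f|\le2\ell$.

Likewise, a compatible quasiconformal homeomorphism $F$ of the sphere can be written $e^{\lambda\hat F(w)}$. Here the lift $\hat F:\CC\to\CC$ is defined up to an additive constant, and
\[\hat F(w+1)=\hat F(w)+1,\qquad\hat F(w+2im)=\hat F(w)+\tau.\]
Postcomposition with a compatible $K$-quasiconformal map moves the modulus $\tau$ of the marked torus by a hyperbolic distance at most $\log K$.

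\begin{lemma}\label{lem:strip}
Let $t=\min(y,m-y)\ge1$. The following hold with absolute constants.
\begin{enumerate}[(i)]
\item If $v$ is univalent on $\{0<y<m\}$, where $m\le\infty$, and $v(w+1)=v(w)+1$, then $v(w)=w+\mathrm{const}+O(e^{-2\pi t})$. The same bound holds for the first three derivatives of the error.
\item For two univalent functions $f,g$ as above,
\[|S_f-S_g|_w\le\frac{|\lambda_f^2-\lambda_g^2|}{2\ell^2}+O(t^2e^{-2\pi t}).\]
\item If $f$ is univalent on $\HH$ and compatible with $z\mapsto z+1$, then $|S_f|_z=O(y^2e^{-2\pi y})$ for $y=\im z\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\geq1/2$, the image of the disk of radius $1/2$ about $w$ omits $v(w)+1$. So $|v'|\le8$ there, by Koebe's theorem. The function $v'-1$ is periodic with mean zero, and (i) follows from its Fourier expansion. In the coordinate $w$, the Schwarzian derivative of $f$ is $S_v-\lambda^2v'^2/2$, and the inverse of the hyperbolic density is $\sin(\ell y)/\ell\le\min(t,1/\ell)$. This gives (ii). In (iii) the image of the generator is parabolic, since a punctured disk cannot be embedded essentially in a torus. So (i) applies to $f$, up to a M\"obius transformation.
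\end{proof}

From now on we fix $\eps\in(0,1/100)$, and we fix $t_0\ge1$ such that the error terms in (ii) and (iii) are at most $\eps$ beyond $t_0$.

A \emph{piece} is a connected hyperbolic surface $P$ of finite area, with nonempty boundary made of closed geodesics of length at most $\eps$. We write $P=\tilde P/\Gamma_P$ with $\tilde P\subset\HH$ convex. At each boundary line of $\tilde P$ we use the strip coordinate for the side containing $\tilde P$. By the Collar Lemma, the regions $\{1\le y\le2m-1\}$ of the sphere attached to distinct boundary lines are disjoint. The \emph{hole} at a boundary line is the closure of $\{\eps m\le y\le(2-\eps)m\}$. It is a $c$-shadow of the half-plane beyond this line, with $c$ depending only on $\eps$. The \emph{core} is what remains of $\tilde P$ after removing the regions $\{y>t_0\}$ at all boundary lines and all cusps. It is compact modulo $\Gamma_P$.

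\begin{definition}
Let $\varphi\in\cS(\Gamma_P)$. A \emph{block} for $(P,\varphi)$ is a $\Gamma_P$-compatible quasiconformal homeomorphism $F$ of the sphere with the following properties.
\begin{enumerate}[(a)]
\item $F$ is conformal on the $1$-neighborhood of the core, and $|S_F-\varphi|_z\le\eps$ on the core.
\item $F$ is $(1+\eps)$-quasiconformal on the part of $\HH$ outside the holes.
\item At each boundary line, a suitable lift $\hat F$ is real affine on $\{\eps m\le y\le(2-\eps)m\}$, and for some $b\in\CC$,
\[\hat F(x+i\eps m)=x+i\eps m,\qquad\hat F(x+i(2-\eps)m)=x+b.\]
\end{enumerate}
\end{definition}

A block thus has two parameters, $\tau$ and $b$, at each boundary component. We construct blocks in two ways. In the first one, the piece has bounded complexity and the $\tau$ are prescribed.

\begin{lemma}\label{lem:small}
Given $A$ and $\delta_0>0$, there are $\delta=\delta(A,\delta_0)<\delta_0$ and $K$ with the following property. Let $P$ be a piece of area at most $A$, with boundary lengths at most $\delta$, and whose other closed geodesics are longer than $\delta_0$. Let $\varphi\in\cS(\Gamma_P)$, and prescribe at each boundary component a number $\tau$ with $\im\tau\ge m/2$. Then there is a block for $(P,\varphi)$ with these parameters $\tau$, which is $K$-quasiconformal outside the holes and satisfies
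\begin{equation}\label{eq:b}
|b-(\tau-i\eps m)|\le\eps m.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to take a sequence of data $(P_n,\varphi_n,\tau)$ with boundary lengths tending to $0$, and to construct blocks along a subsequence with $K$ bounded.

The $P_n$ have pants decompositions of bounded length. Passing to a subsequence, we may assume that their Fenchel--Nielsen coordinates converge. After conjugation, the groups $\Gamma_{P_n}$ then converge algebraically and geometrically to a group $\Gamma_\infty$ of finite coarea, and the boundary components become cusps. Modulo $\Gamma_{P_n}$, the cores lie in a fixed compact subset of $\HH$. We may also assume that $\varphi_n\to\varphi_\infty\in\cS(\Gamma_\infty)$ locally uniformly.

By ($\star$), there is a $\Gamma_\infty$-compatible quasiconformal map $G$, conformal on $\HH$, with $\|S_G-\varphi_\infty\|<\eps/2$. The space of differentials being finite-dimensional, we may assume, by approximation almost everywhere, that its dilatation $\mu$ is smooth with compact support in $\HH^*/\Gamma_\infty$. Transplant $\mu$ to $\Gamma_{P_n}$-invariant coefficients $\mu_n$ on $\HH^*$, with $\sup_n\|\mu_n\|_\infty<1$ and $\mu_n\to\mu$ locally uniformly. We can do this so that, in every strip coordinate, $\mu_n$ vanishes for $h\le y\le2m-h$, where $h$ is a constant.

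At each boundary component, choose an auxiliary number $\tau_0$ with $\im\tau_0\ge m/4$. Let $u$ be the map of the $w$-plane which is the identity for $|y|\le\eps m$, is real affine for $\eps m\le y\le(2-\eps)m$, and satisfies $u(w+2im)=u(w)+\tau_0$. These maps define a $\Gamma_{P_n}$-invariant dilatation $\nu_n$ supported on the holes. Let $G_n$ have dilatation $\mu_n+\nu_n$. Write $G_n=G_n^{(2)}\circ G_n^{(1)}$, where $G_n^{(1)}$ has dilatation $\nu_n$. The maps $G_n^{(2)}$ are uniformly quasiconformal. The next two paragraphs apply to arbitrary choices of the $\tau_0$, depending on $n$.

The boundary lines of $\tilde P_n$ recede from one another and from the point $i$. So the holes have spherical diameters tending to $0$ uniformly. By Lemma \ref{lem:shadow}, applied in the disk model, $(G_n^{(1)})$ is negligible. After normalization, Proposition \ref{prop:negl} gives $G_n^{(1)}\to\id$, together with derivatives on compact sets off $\partial\HH$. The dilatation of $G_n^{(2)}$ therefore tends to $\mu$ almost everywhere, and $G_n\to G$. So $G_n$ satisfies (a) for $n$ large.

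Now work in the strip coordinate of a boundary line. The hole at this line leaves every compact subset of the $w$-plane. In the strip $|y|\le\eps m$, the other holes have diameters tending to $0$ uniformly, because by the Collar Lemma their half-planes recede from the line $y=1$. On compact sets, $(e^{\ell w}-1)/\ell$ tends to $w$. By Lemma \ref{lem:shadow} again, the lifts $\hat G_n^{(1)}$ form a negligible sequence. Normalized by $\hat G_n^{(1)}(0)=0$, they fix $0,1,\infty$, so they tend to the identity. The lifts of the $G_n^{(2)}$ are uniformly quasiconformal and commute with $w\mapsto w+1$. We conclude that
\begin{equation}\label{eq:osc}
\hat G_n(w)-w\ \text{ has bounded oscillation on }\{|y|\le h+1\}.
\end{equation}
Since the choices were arbitrary, the bound is uniform in the $\tau_0$ for $n$ large.

The function $v=\hat G_n\circ u^{-1}$ is univalent on $\{h<y<\im\tau_0-h\}$. Normalize the lift so that the constant in Lemma \ref{lem:strip}(i) is zero. Let $\tau'$ be the parameter of $G_n$. Then $\hat G_n(w)-w$ is $O(1)$ on $y=h+1$, and it is $\tau_0-\tau'+O(1)$ on $y=-h-1$. By (\ref{eq:osc}), $|\tau'-\tau_0|\le C$.

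The vector $\tau'$ depends continuously on the vector $\tau_0$. So the map $\tau_0\mapsto\tau+\tau_0-\tau'$ sends the closed polydisk of radius $C$ about the prescribed vector $\tau$ continuously into itself. By Brouwer's theorem, we can choose $\tau_0$ so that $\tau'=\tau$.

Finally, replace $v$ by $w+\chi(y)(v(w)-w)$. Here $\chi$ is a smooth cutoff which vanishes on $[\eps m,\im\tau_0-\eps m]$ and equals $1$ outside the $1$-neighborhood of this interval. By Lemma \ref{lem:strip}(i), the new map is $C^1$-close to the identity where it differs from $v$, so it is again a homeomorphism with the same image. Doing this equivariantly gives a block with $b=\tau_0-i\eps m$. Inequality (\ref{eq:b}) holds once $\eps m\ge C$.
\end{proof}

In the second construction, the complexity of the piece is arbitrary.

\begin{lemma}\label{lem:large}
There is $\delta_*>0$, depending only on $\eps$, with the following property. Let $P$ be any piece with boundary lengths at most $\delta_*$, and let $S_f\in\cS(\Gamma_P)$. Then there is a block for $(P,S_f)$ such that, at each boundary component,
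\[b=i(1-\eps)m,\qquad\im\tau\ge m/2,\qquad|\lambda^2-\lambda_f^2|\le\eps\ell^2.\]
\end{lemma}

\begin{proof}
We close up $P$ by twice-punctured disks without changing $f$, using Klein's combination (see \cite{Mk}). Let $\tilde P^+$ be $\HH$ with the regions $\{y>(1-\eps/2)m\}$ removed at all the boundary lines.

Choose one boundary line for each boundary component of $P$. Write $\lambda=\lambda_f$, and normalize $v$ so that $W=v(w)$ is close to $w$. Put $W_0=i(1-\eps/4)m$ and $\xi=(e^{\lambda(W-W_0)}-1)/\lambda$, with $\xi=W-W_0$ if $\lambda=0$. This is a M\"obius coordinate on the target sphere. In it, the translation $W\mapsto W+1/2$ is a similarity $T$ with multiplier $e^{\lambda/2}$, and $T^2$ is the image of the generator. Recall that $|\lambda|\le2\delta_*$ is small.

Let $\Delta$ be the disk whose boundary passes through $0$ and $T(0)$ and makes, at $0$, the angle $\pi/2-\im\lambda/4$ with the chord. Then $\Delta$ and $T\Delta$ are tangent at $T(0)$. For $\lambda=0$, $\Delta$ is the disk with diameter $[0,1/2]$. So, for $\delta_*$ small, the disks $T^k\Delta$ $(k\in\ZZ)$ form a chain in $f(\{(1-\eps/2)m<y<m\})$ in which only consecutive disks touch.

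Consider the involutions $j$ which exchange $0$ with $T(0)$ and $\Delta$ with its exterior. In a suitable coordinate they are the maps $z\mapsto s/z$, $s>0$. For each of them, $B=Tj$ fixes $T(0)$ and maps the exterior of $\Delta$ onto $T\Delta$. So its multiplier at $T(0)$ is positive, and exactly one choice of $j$ makes $B$ parabolic. Then $T^{-2}B=(jT)^{-1}$ is parabolic too, and it fixes $0$. Moreover, $B$ maps the arc of $\partial\Delta$ which faces $f(\tilde P)$ onto the arc of $\partial(T\Delta)$ which faces $f(\tilde P)$. This holds for $\lambda=0$, where $j(\xi)=\frac14-\frac1{16}(\xi-\frac14)^{-1}$, and hence for small $\lambda$ by continuity.

Spread these chains by the group $H=f\Gamma_Pf^{-1}$. Let $U$ be the component of $f(\HH)$, with the closed chains removed, which contains $f(\tilde P^+)$. It is simply connected and $H$-invariant. The open disks are pairwise disjoint, they miss $U$, and they are paired by the $H$-conjugates of the transformations $B$. By the ping-pong argument, these conjugates freely generate a group $N$. The $N$-translates of $U$ are disjoint, and they are attached along the open circular arcs in the pattern of a tree. Together with these arcs they form a simply connected domain $\Omega$, on which $N\rtimes H$ acts freely and properly.

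The quotient is $U/H$ with the two arcs at each end identified. The points of tangency give punctures, since $B$ and $T^{-2}B$ are parabolic. So the quotient has finite area, and topologically it is $P$ with a twice-punctured disk attached to each boundary component.

Let $R:\HH\to\Omega$ be a Riemann map and let $\hat\Gamma=R^{-1}(N\rtimes H)R$. By ($\star$), there is a $\hat\Gamma$-compatible quasiconformal map $G$, conformal on $\HH$, and as close as we wish to $R$ on compact sets. The map $R^{-1}\circ f$ induces a conformal embedding of $\tilde P^+/\Gamma_P$ in $\HH/R^{-1}HR$, which is a homotopy equivalence. Its complement consists of annuli of finite modulus, because the boundary curves of $P$ are not peripheral in $\HH/\hat\Gamma$. So this embedding extends to a quasiconformal homeomorphism defined on $\HH/\Gamma_P$. Lift it to $\HH$, extend it by reflection, and compose with $G$.

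We obtain a $\Gamma_P$-compatible quasiconformal map $F$ which is conformal on $\tilde P^+$, and as close as we wish to $f$ on compact subsets of $\tilde P^+$. In particular (a) holds. Since $\hat F$ is univalent on $\{1<y<(1-\eps/2)m\}$, we have $\im\tau_F\ge m/2$, and so $|\lambda_F|\le4\ell$. Comparing traces shows that $\cosh\lambda_F$ is close to $\cosh\lambda_f$. So $\lambda_F^2$ is as close as we wish to $\lambda_f^2$.

Using a cutoff as in Lemma \ref{lem:small}, we make $\hat F$ the identity on $\{\eps m\le y\le(1-\eps)m\}$. We then precompose it with the piecewise linear change of $y$, supported in $[\eps m,2m-1]$, which maps $[\eps m,(2-\eps)m]$ affinely onto $[\eps m,(1-\eps)m]$. Doing this equivariantly gives the required block.
\end{proof}

\begin{theorem}\label{th:yes}
Suppose that $X$ contains disjoint simple closed geodesics $C_1,C_2,\dots$, with lengths tending to $0$, such that the components of $X\setminus\bigcup_iC_i$ have bounded area. Then $\cT(\Gamma)$ is dense in $\cS(\Gamma)$.
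\end{theorem}

\begin{proof}
Let $S_f\in\cS(\Gamma)$. We construct a point of $\cT(\Gamma)$ within $C\eps$ of $S_f$, with $C$ absolute.

We first choose the pieces. Let $A$ bound the areas of the components, and let $p$ bound the number of disjoint simple closed geodesics in a component. Put $\delta_0=\min(\eps,\delta_*)$ and $\delta_{j+1}=\delta(A,\delta_j)$ for $0\le j\le p$. Let $P_0$ be a connected union of the closures of finitely many components, containing in its interior all the $C_i$ longer than $\delta_{p+1}$. For each remaining component, one of the intervals $(\delta_{j+1},\delta_j]$ contains the length of none of its closed geodesics. Cut this component along its closed geodesics of length at most $\delta_{j+1}$.

Now $X$ is decomposed into the piece $P_0$, to which Lemma \ref{lem:large} applies, and other pieces, to which Lemma \ref{lem:small} applies with a common constant $K$.

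Next we choose the blocks. Take a block for $(P_0,S_f)$ from Lemma \ref{lem:large}. It assigns a number $\tau$ to each curve of $\partial P_0$. To any other curve of the decomposition, assign $\tau=\tau_f$ if $|\tau_f|\le m/\eps$, and $\tau=im/\eps$ otherwise. For every curve we then have
\begin{equation}\label{eq:lambda}
|\lambda|\le4\ell,\qquad|\lambda^2-\lambda_f^2|\le\eps\ell^2,
\end{equation}
and for every curve not in $\partial P_0$ we have
\begin{equation}\label{eq:tau}
\im\tau\ge m,\qquad|\tau|\le m/\eps.
\end{equation}
On each piece other than $P_0$, take a block with these parameters from Lemma \ref{lem:small}.

We now glue the blocks. The lifts of the pieces tile $\HH$ in the pattern of a tree. Each tile carries a block, defined up to postcomposition with a M\"obius transformation. Let $F$ and $F'$ be the blocks of two adjacent tiles, with parameters $(\tau,b)$ and $(\tau,b')$ along the common line. Let $w$ be the strip coordinate for the first tile. We redefine $F$ in its hole at this line by
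\begin{equation}\label{eq:glue}
\hat F(w)=i(1-6\eps)m-\hat F'(im-w)\qquad\text{for }|y-m|\le\eps m,
\end{equation}
and by real affine interpolation on the two remaining strips, each of height $(1-2\eps)m$.

On the line $y=(1-\eps)m$, formula (\ref{eq:glue}) gives $\hat F(w)=w-6i\eps m$. So the strip $\eps m\le y\le(1-\eps)m$, which lies in $\HH$, is compressed vertically by the factor $(1-8\eps)/(1-2\eps)$. In the strip $(1+\eps)m\le y\le(2-\eps)m$, which lies in $\HH^*$, a vertical segment is sent to a segment with vector
\[e=b+b'-\tau-i(1-6\eps)m.\]
If neither tile covers $P_0$, then (\ref{eq:b}) and (\ref{eq:tau}) give $\im e\ge2\eps m$ and $|e|\le m/\eps+2m$. Otherwise exactly one of them does, and then $|e-4i\eps m|\le\eps m$. In both cases the affine map preserves orientation and has dilatation bounded in terms of $\eps$.

The new map is thus a quasiconformal homeomorphism of the sphere. It agrees with $F$ outside the hole of the first tile. Outside the hole of the second tile it agrees with $F'$ up to a M\"obius transformation, because the two blocks have the same $\lambda$. The rule is symmetric in the two tiles.

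Start with one tile and repeat this operation outward along the tree. The maps obtained are uniformly quasiconformal. Indeed, by (\ref{eq:b}) and (\ref{eq:tau}), the affine maps in the holes have uniformly bounded dilatation, apart from those at the finitely many curves of $\partial P_0$. The maps stabilize on compact subsets of $\HH\cup\HH^*$, so they converge to a quasiconformal homeomorphism $F_\infty$. The rule determines $F_\infty$ up to a M\"obius transformation and is $\Gamma$-invariant. Hence $F_\infty$ is $\Gamma$-compatible. On $\HH$ it is $(1+C\eps)$-quasiconformal.

Let $h$ have the dilatation of $F_\infty^{-1}$ on $F_\infty(\HH)$ and none elsewhere, and set $g=h\circ F_\infty$. Then $S_g\in\cT(\Gamma)$, and $h$ is $(1+C\eps)$-quasiconformal. We estimate $S_g-S_f$ on the three parts of each tile. On the core, it is at most $C\eps$ by (a) and ($\star\star$). In the cusp regions $y>t_0$, it is at most $2\eps$ by Lemma \ref{lem:strip}(iii). At a boundary line, $h$ moves $\tau$ by a hyperbolic distance at most $C\eps$, so $|\lambda_g-\lambda|\le C\eps|\lambda|$. By (\ref{eq:lambda}) and Lemma \ref{lem:strip}(ii), the difference is then at most $C\eps$ in the region $t_0<y\le m/2$. Thus $\|S_g-S_f\|\le C\eps$.
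\end{proof}

Putting the two theorems together, we get a necessary and sufficient condition in the following setting.

\begin{corollary}\label{cor:iff}
Suppose that, for some $\delta\in(0,1]$, the closed geodesics of $X$ of length at most $\delta$ are finite in number or have lengths tending to $0$. Then $X$ has the density property if and only if $A_X(\delta)<\infty$.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{th:no}. Suppose that it holds. If there are infinitely many such geodesics, Theorem \ref{th:yes} applies. Otherwise $X$ has finite area, and ($\star$) applies.
\end{proof}

\begin{corollary}\label{cor:thick}
If the lengths of the closed geodesics of $X$ are bounded below, then $X$ has the density property if and only if it has finite area. In particular, no cover of infinite degree of a surface of finite area has the density property.
\end{corollary}

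\begin{proof}
Apply Corollary \ref{cor:iff} with $\delta$ smaller than the lower bound.
\end{proof}

\begin{example}
Take any connected orientable surface of infinite type without boundary, with a locally finite pants decomposition $C_1,C_2,\dots$, punctures being allowed. Let $H_0$ be a hyperbolic structure in which every $C_i$ has length $1$, and let $H_1$ be one in which $C_i$ has length $1/i$. The twists are arbitrary. By the Collar Lemma both structures are complete, and their groups are of the first kind. Pairs of this kind are used in \cite[\S2]{LP} to show that Teichm\"uller spaces depend on the basepoint. By Corollary \ref{cor:thick}, $H_0$ does not have the density property. By Theorem \ref{th:yes}, $H_1$ has it.
\end{example}

Our results do not decide the density property for every surface. What remains is the case where $A_X$ is everywhere finite although the hypothesis of Theorem \ref{th:yes} fails.

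\begin{question}\label{q}
Suppose that $A_X(\delta)<\infty$ for all $\delta\in(0,1]$. Does $X$ have the density property, or does the answer depend on the growth of $A_X(\delta)$ as $\delta\to0$?
\end{question}

\end{document}
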